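\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbb Z}
\newcommand{\ff}{\mathbb F}
\newcommand{\cd}{\mathcal D}
\newcommand{\cn}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\gs}{\sigma}
\newcommand{\gG}{\Gamma}
\newcommand{\hS}{\widehat S}

\begin{document}

\title{The cohomology of automorphism groups of free Coxeter groups is concentrated in the top degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a free product of $n\ge 3$ nontrivial finite groups, for example the free Coxeter group $W_n$. We prove that (a) the only nonzero $\ell^2$-Betti number of $\Out(G)$ is in degree $n-2$, (b) $\Out(G)$ is a virtual duality group of dimension $n-2$, and (c) along Farber sequences of torsion-free subgroups, the Betti numbers over any field grow linearly only in degree $n-2$, and the torsion grows subexponentially in every degree. For $W_n$ the nonzero $\ell^2$-Betti number is $(n/2-1)^{n-2}/n!$. This answers a question of Gaboriau, Guerch and Horbez. The same statements hold for $\Aut(G)$, in degree $n-1$.
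\smallskip

\noindent
\textbf{AMS classification numbers}. Primary: 20F28, 20J05. Secondary: 20E06, 20E08, 20F55, 57M07.
\end{abstract}

\section{Introduction}

The \emph{free Coxeter group} $W_n$ is the free product of $n$ groups of order two. More generally, let $G$ be a free product of $n$ nontrivial finite groups. Contractible complexes with proper actions of $\Out(G)$ have been built by Krsti\'c and Vogtmann \cite{KV}, McCullough and Miller \cite{MM}, and Guirardel and Levitt \cite{GL}. The virtual cohomological dimension of $\Out(G)$ is $n-2$.

If the finite factors are replaced by infinite cyclic ones, the corresponding group is the group of symmetric automorphisms of a free group. Brady, McCammond, Meier and Miller \cite{BMMM} proved that its pure subgroup is a duality group, and McCammond and Meier \cite{McM} proved that its $\ell^2$-homology lies in the top degree. Both proofs exploit the free abelian cell stabilizers in the McCullough--Miller complex. For finite factors these stabilizers are finite, and the proofs do not apply. The Euler characteristic is nevertheless known, by work of Jensen, McCammond and Meier \cite{JMM}.

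The best previous result on the $\ell^2$-Betti numbers is due to Gaboriau, Guerch and Horbez \cite{GGH}. They show that the $\ell^2$-Betti numbers, the homology growth over any field and the torsion growth of $\Out(W_n)$ vanish in degrees at most $\lfloor n/2\rfloor-1$, and that the $\ell^2$-Betti number in degree $n-2$ is positive. In analogy with a question of Gaboriau and No\^us \cite{GN} on free groups, they ask whether the $\ell^2$-Betti numbers vanish in all degrees up to $n-3$, and whether the sign of the Euler characteristic alternates with $n$. Their theorem leaves the first question open for every $n\ge5$. As for group ring coefficients, Bestvina and Feighn \cite{BF} proved that the outer automorphism group of a free group is a virtual duality group, while Lyman \cite{Lyman} showed that this can fail for a free product of finite and cyclic groups.

In this paper we answer the question of \cite{GGH} affirmatively, for all $n$ and all finite factors (Theorem~\ref{t:l2}). We also obtain the sharp vanishing range for nonresonant coefficients, for group ring coefficients and for homology growth (Theorems~\ref{t:nonres}, \ref{t:ring} and \ref{t:growth}).

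The method is the one that Davis and Settepanella \cite{DS} apply to toric arrangements, following \cite{DL,DJL,DJLO}. They cover the complement by small sets, each of which is the complement of a central arrangement. The local cohomology of these sets vanishes in low degrees, by just enough to confine the Mayer--Vietoris spectral sequence to a single total degree. One cover then serves for several coefficient systems.

We cover the spine of the Outer space of $G$ by the sets of trees having a prescribed leaf. The nerve of this cover is contractible, and its quotient is a single $(n-2)$-simplex. The top simplices have finite stabilizers, like the sets in \cite{DS} that miss the arrangement. The stabilizer of any other simplex is, up to finite index, a fibre product of copies of $\Aut(B)$ over $\Out(B)$, where $B$ has fewer factors than $G$. Each factor that is lost contributes one more copy of $B$, and each copy raises the vanishing range by one. So we prove the vanishing for all these fibre products at once, by induction on $n$.

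Section~\ref{s:trees} describes the groups, their trees and the stabilizers that occur. In Section~\ref{s:cover} we construct the cover and determine its nerve. Section~\ref{s:coeff} reviews the coefficient systems. The main theorems are stated and proved in Section~\ref{s:ss}.

\section{Free products and their trees}\label{s:trees}

\paragraph{The groups}
Throughout, $G=G_1*\dots*G_n$, where each $G_i$ is finite and nontrivial. The $G_i$ represent the conjugacy classes of maximal finite subgroups. Let $\Aut^0(G)$ be the group of automorphisms preserving each of these classes, and let $\Out^0(G)$ be its image in $\Out(G)$. Both have index $\nu$, the number of permutations $\pi$ with $G_{\pi(i)}\cong G_i$ for all $i$. Put
\[
a=\prod_{i=1}^n|\Aut(G_i)|,\qquad y_i=1-\frac1{|G_i|}.
\]
The rational Euler characteristic of $G$ is $\chi(G)=1-\sum y_i$. It is negative when $n\ge3$.

For $n\ge2$ the group $G$ is infinite, virtually free and centerless, and we identify it with its group of inner automorphisms. Put $A_0(G)=\Out^0(G)$ and, for $s\ge1$,
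\[
A_s(G)=\{(\phi_1,\dots,\phi_s)\in\Aut^0(G)^s\mid \text{all $\phi_r$ have the same image in }\Out(G)\}.
\]
Thus $A_1(G)=\Aut^0(G)$, and there is an exact sequence
\begin{equation}\label{e:ext}
1\to G^s\to A_s(G)\to \Out^0(G)\to1 .
\end{equation}

\paragraph{Grushko trees}
A $G$-tree is a simplicial tree on which $G$ acts without inversions and with finite quotient. We consider $G$-trees up to equivariant isomorphism. We write $T\ge T'$ if $T'$ is obtained from $T$ by collapsing some orbits of edges.

A $G$-tree is a \emph{Grushko tree} if its edge stabilizers are trivial, its vertex stabilizers are finite, and each vertex of the quotient graph that carries the trivial group has valence at least $3$. The quotient is then a finite tree. For each $i$, exactly one of its vertices carries a conjugate of $G_i$, and we give this vertex the \emph{label} $i$. The other vertices carry the trivial group, so every leaf of the quotient is labelled.

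The poset $K(G)$ of Grushko trees is the \emph{spine}. We do not distinguish a poset from its geometric realization. For $n\le2$ the spine is a point. For $n\ge2$ a Grushko tree has between $n-1$ and $2n-3$ orbits of edges, so $K(G)$ has dimension $n-2$. We use the following theorem of Guirardel and Levitt \cite[\S4]{GL}: \emph{$K(G)$ is contractible, and $\Out(G)$ acts on it cocompactly with finite stabilizers.}

\begin{lemma}\label{l:finite}
For $n\ge2$, the groups $\Out(G)$, $\Aut(G)$ and $A_s(G)$ are residually finite and of type $F_\infty$. The group $A_s(G)$ is virtually torsion-free, of virtual cohomological dimension at most $n-2+s$.
\end{lemma}

\begin{proof}
The group $\Aut(G)$ is residually finite by \cite{Baum}, and hence so is $A_s(G)$ for $s\ge1$. The group $\Out(G)$ is finite if $n=2$, and is residually finite by \cite[Thm.~1.5]{MO} if $n\ge3$.

An element of prime order in $\Out(G)$ fixes a point of $K(G)$. So there are finitely many conjugacy classes of such elements, and $\Out(G)$ has a torsion-free subgroup $Q$ of finite index. It acts freely and cocompactly on $K(G)$. Likewise $G^s$ has finitely many conjugacy classes of torsion elements. Hence $A_s(G)$ has a subgroup of finite index which maps into $Q$ and meets $G^s$ in a torsion-free subgroup. The latter acts freely and cocompactly on a product of $s$ trees. The remaining assertions follow from \eqref{e:ext}.
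\end{proof}

\paragraph{Stars}
The label $1$ will serve as a root. Let $I\subset\{2,\dots,n\}$, and suppose that
\begin{equation}\label{e:star}
G=B*\mathop{\ast}_{i\in I}P_i,\qquad\text{with $P_i$ conjugate to $G_i$}.
\end{equation}
Regard \eqref{e:star} as a graph of groups, with a vertex $B$ joined to each vertex $P_i$ by an edge with trivial group. Its Bass--Serre tree $\gs$ is called an \emph{$I$-star}. Let $v$ be the vertex of $\gs$ fixed by $B$, and let $e_i$ be the edge from $v$ to the vertex fixed by $P_i$. The vertices in the orbit of $v$ are \emph{central} and the others are \emph{outer}. The $\emptyset$-star is a point. One-edge splittings of this kind also play a role in Guerch's work \cite{Guerch} on the rigidity of $\Out(W_n)$.

The group $B$ is a retract of $G$, so it is generated by torsion elements. By the Kurosh theorem it is a free product of finite groups. Comparing maximal finite subgroups, we see that its factors are conjugates of the $G_j$ with $j\notin I$, one for each $j$. In particular $\Aut^0(G)$ acts transitively on the $I$-stars.

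Assume $I\ne\emptyset$. Let $S$ be the stabilizer of $\gs$ in $\Out^0(G)$, and let $\hS$ be its preimage in $\Aut^0(G)$. Each $\phi\in\hS$ determines an automorphism of the tree $\gs$ satisfying $\phi(gx)=\phi(g)\phi(x)$. It is unique, because each vertex is the only fixed point of its stabilizer. So $\hS$ acts on $\gs$, extending the action of $G$. It preserves each $G$-orbit of vertices, and therefore each $G$-orbit of edges. The next lemma is a special case of the standard description of automorphisms of a graph of groups (cf.~\cite{Levitt}).

\begin{lemma}\label{l:stab}
Put $\Phi=\prod_{i\in I}\Aut(P_i)$.
\begin{enumerate}[\upshape (i)]
\item The map $\hS_{e_i}\to S$ is an isomorphism. The map $\hS_v\to S$ is onto, with kernel $B$.
\item If $|I|=n-1$, then $S$ is finite, of order $a\,|G_1|^{n-2}$.
\item If $|I|\le n-2$ and $t\ge0$, then the fibre product over $S$ of $t$ copies of $\hS_v$ is isomorphic to $A_{|I|+t}(B)\times\Phi$. In particular $S\cong A_{|I|}(B)\times\Phi$.
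\end{enumerate}
\end{lemma}

\begin{proof}
The group $\hS$ preserves the $G$-orbits of $e_i$ and $v$, and the stabilizers of these cells in $G$ are $1$ and $B$. This gives (i).

Write $\iota(b)$ for conjugation by $b$. An element $\phi\in\hS_v$ restricts to some $\beta\in\Aut^0(B)$, and $\phi(e_i)=b_ie_i$ for a unique $b_i\in B$. It follows that $\phi|_{P_i}=\iota(b_i)\alpha_i$ with $\alpha_i\in\Aut(P_i)$. Conversely, any such data define an element of $\hS_v$. So we have a bijection
\[
\hS_v\to\Aut^0(B)\times B^I\times\Phi .
\]
If $|I|=n-1$, then $B\cong G_1$, and dividing by $|B|$ gives (ii).

If $|I|\le n-2$, then $B$ is centerless, so $b_i$ can be recovered from $\beta$ and $\beta_i=\iota(b_i)^{-1}\beta$. The composite $\phi\phi'$ has data $\beta\beta'$, $\beta(b_i')b_i$ and $\alpha_i\alpha_i'$. Hence $\phi\mapsto\beta_i$ is a homomorphism, and
\[
\phi\mapsto\big(\beta,(\beta_i)_{i\in I},(\alpha_i)_{i\in I}\big)
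\]
is an isomorphism $\hS_v\to A_{1+|I|}(B)\times\Phi$. It takes $b\in B$ to the element with $\beta=\iota(b)$ and all other coordinates trivial. So the map $\hS_v\to S$ is identified with the map that forgets the coordinate $\beta$. This gives (iii).
\end{proof}

\section{The cover by leaves and its nerve}\label{s:cover}

For an $I$-star $\gs$ put
\[
K_\gs=\{T\in K(G)\mid T\ge\gs\}.
\]
We need a simple observation about the quotient of a Grushko tree. If one side of an edge contains exactly one labelled vertex, then that side is a single vertex. Otherwise, as unlabelled vertices have valence at least $3$ and leaves are labelled, it would contain a second labelled vertex. Consequently, if $T\ge\gs$, then every $i\in I$ labels a leaf of $G\backslash T$, and $\gs$ is obtained by collapsing all edges other than those at these leaves.

We use two facts of Quillen \cite[1.3 and Prop.~1.6]{Quillen}. An order-preserving self-map $r$ of a poset with $r(x)\le x$ for all $x$ is homotopic to the identity. An order-preserving map $f\colon P\to Q$ is a homotopy equivalence if $f^{-1}(Q_{\ge q})$ is contractible for every $q\in Q$. The following proof adapts the familiar argument that forgets a marked point of a graph.

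\begin{lemma}\label{l:piece}
For every $I$-star $\gs$, the poset $K_\gs$ is contractible.
\end{lemma}

\begin{proof}
We use induction on $|I|$, for all $G$ at once. If $I=\emptyset$, then $K_\gs=K(G)$. Otherwise fix a decomposition \eqref{e:star} for $\gs$ and an index $i\in I$. Put
\[
H=B*\mathop{\ast}_{j\in I-\{i\}}P_j ,
\]
so that $G=H*P_i$. Let $\tau$ be the $(I-\{i\})$-star of $H$ given by this decomposition, and let $v$ be its vertex fixed by $B$. By induction, $K_\tau\subset K(H)$ is contractible.

Let $U$ be an $H$-tree, and let $c$ be a vertex or an edge of $U$. If $c$ is a vertex, put $U'=U$ and $y=c$. If $c$ is an edge, let $U'$ be obtained by subdividing the edges of the orbit $Hc$, and let $y$ be the midpoint of $c$. Define a $G$-tree $U[c]$ by taking $G\times_HU'$, adding the vertices $G/P_i$, and joining $(g,y)$ to $gP_i$ by an edge for each $g\in G$. In the quotient we have attached a leaf labelled $i$. For example, $\gs=\tau[v]$.

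If $U\in K(H)$, then $U[c]$ is a Grushko tree which collapses onto the one-edge splitting $H*P_i$. Conversely, let $T\in K(G)$ collapse onto $H*P_i$. The preimage of the vertex fixed by $H$ is an $H$-tree $U'$. It is joined to the vertex fixed by $P_i$ by a single edge, with endpoint $y\in U'$. If $y$ has trivial stabilizer and valence $2$ in $U'$, erase its orbit from the set of vertices. The result is a tree $U\in K(H)$ with a cell $c$ such that $T=U[c]$. The pair $(U,c)$ is determined by $T$, since a Grushko tree has no nontrivial equivariant automorphism.

Now let $U\in K(H)$, and let $U_1$ be either a Grushko tree of $H$ or $\tau$. A collapse $U[c]\to U_1[c_1]$ preserves the edges at the leaf $i$, so it is given by collapsing orbits of edges of $U'$. When $c$ is an edge, one may collapse neither, one or both of its halves. Collapsing just one half moves $y$ to an endpoint of $c$. Therefore
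\begin{equation}\label{e:order}
U[c]\ge U_1[c_1]\iff U\ge U_1\text{ and $c_1$ is a face of the image of $c$ in $U_1$}.
\end{equation}
Here a cell counts as a face of itself.

Apply \eqref{e:order} to $\gs=\tau[v]$. It shows that $K_\gs$ consists of the trees $U[c]$ with $U\in K_\tau$ and $c\in C(U)$, where $C(U)$ is the set of cells of $U$ that map to $v$ or onto an edge at $v$. It also shows that
\[
\rho\colon K_\gs\to K_\tau,\qquad U[c]\mapsto U,
\]
preserves the order, and that $\rho^{-1}(U)$ is $C(U)$ ordered by the face relation. The realization of $C(U)$ is the barycentric subdivision of the preimage of $v$, with a half-edge attached for each edge leaving that preimage. It is a nonempty tree.

Fix $U_0\in K_\tau$. For $U[c]\in K_\gs$ with $U\ge U_0$, put $r(U[c])=U_0[c_0]$, where $c_0$ is the image of $c$ in $U_0$. Then $c_0\in C(U_0)$. By \eqref{e:order}, $r$ preserves the order and $r(T)\le T$. It is the identity on $\rho^{-1}(U_0)$. So the preimage under $\rho$ of $(K_\tau)_{\ge U_0}$ is homotopy equivalent to $\rho^{-1}(U_0)$, which is contractible. Hence $\rho$ is a homotopy equivalence.
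\end{proof}

Let $n\ge2$, and consider the poset of all $I$-stars with $\emptyset\ne I\subset\{2,\dots,n\}$. Below an $I$-star there is exactly one $J$-star for each nonempty $J\subset I$. So this is the face poset of a regular cell complex $L$, in which an $I$-star is a simplex of dimension $|I|-1$. The group $\Out^0(G)$ acts on $L$ with one orbit of simplices for each $I$. The stabilizer of a simplex fixes it pointwise, because its vertices have distinct labels.

\begin{proposition}\label{p:nerve}
The complex $L$ is contractible.
\end{proposition}

\begin{proof}
For $T\in K(G)$, let $I(T)$ be the set of labels other than $1$ on the leaves of $G\backslash T$. A finite tree with an edge has at least two leaves, so $I(T)\ne\emptyset$. Collapsing all edges other than those at these leaves gives an $I(T)$-star $\lambda(T)$. By the observation at the start of this section, $T\ge\gs$ if and only if $\lambda(T)\ge\gs$. Hence $\lambda$ preserves the order, and the preimage of the set of stars $\ge\gs$ is $K_\gs$. By Lemma~\ref{l:piece}, $\lambda$ is a homotopy equivalence from $K(G)$ to the face poset of $L$.
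\end{proof}

In other words, the subcomplexes $K_\gs$, with $\gs$ a vertex of $L$, cover $K(G)$. The components of their intersections are contractible, and $L$ is the nerve that has one simplex for each component.

The Euler characteristic was computed in \cite{JMM}. The complex $L$ gives a short derivation, which we include to fix the normalization.

\begin{lemma}\label{l:euler}
For $n\ge2$ and $s\ge0$ we have $\chi(A_s(G))=\chi(G)^{n-2+s}/a$, with the convention $0^0=1$.
\end{lemma}

\begin{proof}
We use the standard properties of $\chi$ in \cite[IX.7.3]{Brown}, and induction on $n$. By \eqref{e:ext} it suffices to treat $s=0$. For an $I$-star we have $\chi(B)=\chi(G)+\sum_{i\in I}y_i$. By Lemma~\ref{l:stab} and induction, its stabilizer has Euler characteristic $\chi(B)^{n-2}/a$. Proposition~\ref{p:nerve} now gives
\[
a\,\chi(\Out^0(G))=\sum_{\emptyset\ne I\subset\{2,\dots,n\}}(-1)^{|I|-1}\Big(\chi(G)+\sum_{i\in I}y_i\Big)^{n-2}.
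\]
The same sum with $I=\emptyset$ included is an $(n-1)$-fold finite difference of a polynomial of degree $n-2$, so it is zero. Hence the right side is $\chi(G)^{n-2}$.
\end{proof}

\section{Coefficient systems}\label{s:coeff}

\paragraph{Nonresonant coefficients}
Call a $\gG$-module $M$ \emph{nonresonant} if $H^j(Z;M)=0$ for every subgroup $Z\cong\zz^k$ of $\gG$ and every $j<k$. This property passes to subgroups of $\gG$. It holds, for example, if $\gamma-1$ is invertible on $M$ for every $\gamma$ of infinite order, since elements of $Z$ act trivially on $H^*(Z;M)$.

\paragraph{Group ring coefficients}
For any abelian group $E$, the module $M=\zz\gG\otimes E$ is nonresonant. Indeed, its restriction to $Z\cong\zz^k$ is induced from the trivial group, so Poincar\'e duality gives $H^j(Z;M)=H_{k-j}(Z;M)=0$ for $j<k$. A group $\gG$ of type $FP$ is a \emph{duality group} of dimension $d$ if $H^j(\gG;\zz\gG)$ is zero for $j\ne d$ and torsion-free for $j=d$ (see \cite[VIII.10]{Brown}).

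\paragraph{The von Neumann algebra}
The $\ell^2$-Betti numbers of $\gG$ are
\[
b_j^{(2)}(\gG)=\dim_{\cn\gG}H_j(\gG;\cn\gG),
\]
where $\cn\gG$ is the group von Neumann algebra. We use the following facts from \cite[Ch.~6]{Luck}. The dimension is additive on exact sequences. For a subgroup $\Lambda\le\gG$ we have $\dim_{\cn\gG}H_j(\Lambda;\cn\gG)=b_j^{(2)}(\Lambda)$. Passing to a subgroup of finite index multiplies each $b_j^{(2)}$ by the index. All $\ell^2$-Betti numbers of $\zz^k$, $k\ge1$, vanish. If $\gG$ virtually has a finite classifying space, then $\chi(\gG)=\sum(-1)^jb_j^{(2)}(\gG)$.

\paragraph{Finite covers}
To control the homology of subgroups of finite index we use the \emph{cheap $\alpha$-rebuilding property} of Ab\'ert, Bergeron, Fr\k{a}czyk and Gaboriau \cite{ABFG}. Here $\alpha\ge0$ is an integer. We need only the following four results, which are Corollary~10.13 and Theorems~10.9 and 10.20 of \cite{ABFG} (see also \cite[\S2.1]{GGH}). All groups in them are countable and residually finite.
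\begin{enumerate}[(R1)]
\item For $k\ge1$, the group $\zz^k$ has the cheap $\alpha$-rebuilding property for all $\alpha$.
\item A group has the property if and only if a given subgroup of finite index has it.
\item Suppose $\gG$ acts on an $(\alpha-1)$-connected CW complex, with finitely many orbits of cells of dimension at most $\alpha$, and that cell stabilizers fix their cells pointwise. If for each $j\le\alpha$ the stabilizers of $j$-cells have the cheap $(\alpha-j)$-rebuilding property, then $\gG$ has the cheap $\alpha$-rebuilding property.
\item Suppose $\gG$ is of type $F_{\alpha+1}$ and has the cheap $\alpha$-rebuilding property. Then for every Farber sequence $(\gG_r)$, every field $\ff$ and every $j\le\alpha$,
\begin{equation}\label{e:growth}
\lim_{r\to\infty}\frac{\dim_\ff H_j(\gG_r;\ff)}{[\gG:\gG_r]}=0,\qquad
\lim_{r\to\infty}\frac{\log|H_j(\gG_r;\zz)_{\mathrm{tors}}|}{[\gG:\gG_r]}=0 .
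\end{equation}
\end{enumerate}
Farber sequences are defined in \cite[Def.~10.1]{ABFG}. They include all decreasing sequences of normal subgroups of finite index with trivial intersection.

\section{The spectral sequence of the cover}\label{s:ss}

\paragraph{The main theorems}
Let $G$ be a free product of $n\ge3$ nontrivial finite groups. In the next four theorems, either $\gG=\Out(G)$ and $d=n-2$, or $\gG=\Aut(G)$ and $d=n-1$. Put
\[
\beta=\frac{|\chi(G)|^{d}}{\nu a}>0 .
\]

\begin{theorem}\label{t:nonres}
Let $\gG'\le\gG$ have finite index, and let $M$ be a nonresonant $\gG'$-module. Then $H^j(\gG';M)=0$ for $j<d$. If $\gG'$ is torsion-free, then $H^*(\gG';M)$ is concentrated in degree $d$.
\end{theorem}

\begin{theorem}\label{t:l2}
We have $b_j^{(2)}(\gG)=0$ for $j\ne d$, and $b_d^{(2)}(\gG)=\beta=(-1)^d\chi(\gG)$. In particular, the only nonzero $\ell^2$-Betti number of $\Out(W_n)$ is
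\[
b^{(2)}_{n-2}(\Out(W_n))=\frac{(n-2)^{n-2}}{2^{n-2}\,n!}.
\]
\end{theorem}

\begin{theorem}\label{t:ring}
The group $H^j(\gG;\zz\gG)$ is zero for $j\ne d$ and torsion-free for $j=d$. Every torsion-free subgroup of finite index in $\gG$ is a duality group of dimension $d$.
\end{theorem}

\begin{theorem}\label{t:growth}
Let $(\gG_r)$ be a Farber sequence in $\gG$, and let $\ff$ be a field. Both limits in \eqref{e:growth} are zero for $j<d$. If the $\gG_r$ are torsion-free, then $H_j(\gG_r;\zz)$ is zero for $j>d$ and torsion-free for $j=d$, and
\[
\lim_{r\to\infty}\frac{\dim_\ff H_d(\gG_r;\ff)}{[\gG:\gG_r]}=\beta .
\]
\end{theorem}

\begin{remark}
For $W_3$ we have $\Out(W_3)\cong PGL_2(\zz)$ and $\Aut(W_3)\cong\Aut(F_2)$. Theorem~\ref{t:l2} gives the known values $1/12$ in degree $1$ and $1/24$ in degree $2$. The first case not covered by \cite{GGH} is $\Out(W_5)$, where we get $b_2^{(2)}=0$ and $b_3^{(2)}=9/320$.
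\end{remark}

To treat the coefficient systems together we isolate the formal part of the argument. This way of organizing an induction comes from \cite{ABFG}, and is developed in general in \cite{LLMSU}. Let $\cR$ be the class of residually finite groups of type $F_\infty$. Call an action on a CW complex \emph{admissible} if it is cellular and cocompact, and cell stabilizers fix their cells pointwise.

\begin{definition}\label{d:depth}
Let $(\cd_k)_{k\in\zz}$ be the smallest family of subclasses of $\cR$, closed under isomorphism, with the following properties.
\begin{enumerate}[(D1)]
\item $\cd_k=\cR$ for $k\le0$, and $\zz^k\in\cd_k\subset\cd_{k-1}$ for $k\ge1$.
\item If $\Lambda\in\cR$ and $\Lambda'\le\Lambda$ has finite index, then $\Lambda\in\cd_k$ if and only if $\Lambda'\in\cd_k$.
\item If $\Lambda\in\cR$ acts admissibly on a contractible complex, and for every $p$ the stabilizer of each $p$-cell lies in $\cd_{k-p}$, then $\Lambda\in\cd_k$.
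\end{enumerate}
\end{definition}

\begin{lemma}\label{l:vanish}
Suppose $\Lambda\in\cd_k$. Then
\begin{enumerate}[\upshape (i)]
\item $H^j(\Lambda';M)=0$ for every $j<k$, every subgroup $\Lambda'\le\Lambda$ of finite index and every nonresonant $\Lambda'$-module $M$;
\item $b_j^{(2)}(\Lambda)=0$ for $j<k$;
\item $\Lambda$ has the cheap $\alpha$-rebuilding property for $0\le\alpha<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By minimality, it suffices to check that each of the three conclusions defines a family of classes satisfying (D1)--(D3). For (iii) these conditions follow from (R1)--(R3).

For (i), condition (D1) is the definition of a nonresonant module. In (D2), the passage to a subgroup is clear. For the converse, suppose a subgroup $\Lambda_0\le\Lambda$ of finite index satisfies (i). Given $\Lambda'$ and $M$, choose a normal subgroup $N$ of finite index in $\Lambda'$ with $N\le\Lambda_0$. Then $H^q(N;M)=0$ for $q<k$, and the Hochschild--Serre spectral sequence gives $H^j(\Lambda';M)=0$ for $j<k$. For (D3), let $\Lambda'$ act on the given complex. There is a spectral sequence \cite[VII.7]{Brown}
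\begin{equation}\label{e:ss}
E_1^{p,q}=\prod_{c}H^q(\Lambda'_c;M)\ \Longrightarrow\ H^{p+q}(\Lambda';M),
\end{equation}
where $c$ runs over representatives of the orbits of $p$-cells. Since $\Lambda'_c$ has finite index in $\Lambda_c$, we have $E_1^{p,q}=0$ for $p+q<k$.

For (ii), conditions (D1) and (D2) were recalled in Section~\ref{s:coeff}. For (D3), use the homology version of \eqref{e:ss} with coefficients in $\cn\Lambda$. The term $E^1_{p,q}$ has dimension $\sum_cb_q^{(2)}(\Lambda_c)$, which is zero for $p+q<k$. Additivity of the dimension completes the proof.
\end{proof}

\paragraph{Proofs of the theorems}
For the action on $L$, the sequence \eqref{e:ss} is the equivariant Mayer--Vietoris spectral sequence of the cover of Section~\ref{s:cover}. The next proposition shows that it vanishes in total degrees below the top one.

\begin{proposition}\label{p:main}
If $G$ is a free product of $n\ge2$ nontrivial finite groups and $s\ge0$, then $A_s(G)\in\cd_{n-2+s}$.
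\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{e:prod}
G^s\in\cd_s .
\end{equation}
Indeed, $G$ has a nontrivial free subgroup $F$ of finite index. As a free product of infinite cyclic groups, $F$ acts cocompactly on a tree with infinite cyclic vertex stabilizers and trivial edge stabilizers. (The tree is a point if $F\cong\zz$.) In the action of $F^s$ on the product of $s$ copies of this tree, the stabilizer of a $p$-cell is $\zz^{s-p}$. So \eqref{e:prod} follows from (D1)--(D3).

We now use induction on $n$, for all $s$ at once. The group $A_s(G)$ lies in $\cR$ by Lemma~\ref{l:finite}. It acts admissibly, through $\Out^0(G)$, on the contractible complex $L$. Let $\gs$ be an $I$-star, with $B$, $S$ and $\hS$ as in Section~\ref{s:trees}, and let $S_s$ be its stabilizer in $A_s(G)$. This is an extension of $S$ by $G^s$, so it lies in $\cR$ by Lemmas~\ref{l:finite} and \ref{l:stab}. Since $\gs$ is a simplex of dimension $|I|-1$, by (D3) it suffices to prove that
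\begin{equation}\label{e:need}
S_s\in\cd_{n-2+s-(|I|-1)} .
\end{equation}

\smallskip
\noindent\emph{Case 1}: $|I|=n-1$. The group $S$ is finite by Lemma~\ref{l:stab}(ii), so $G^s$ has finite index in $S_s$. By \eqref{e:prod} and (D2) we get $S_s\in\cd_s$, which is \eqref{e:need}. For $n=2$ this is the only case, so the induction starts.

\smallskip
\noindent\emph{Case 2}: $|I|\le n-2$. Now $B$ is a free product of $n-|I|$ finite groups, and $2\le n-|I|<n$. By the inductive hypothesis and (D2),
\begin{equation}\label{e:ind}
A_{|I|+t}(B)\times\Phi\in\cd_{n-2+t}\qquad\text{for all }t\ge0 .
\end{equation}
We will show that $S_s\in\cd_{n-2+s}$, which implies \eqref{e:need}. For $s=0$ this follows from \eqref{e:ind} and Lemma~\ref{l:stab}(iii), so let $s\ge1$. Then $S_s\le\hS^s$ is the fibre product over $S$ of $s$ copies of $\hS$, and it acts on the product of $s$ copies of the tree $\gs$. The outer vertices of $\gs$ have finite stabilizers in $G$ and would spoil the count of degrees. We remove them first.

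Choose a torsion-free characteristic subgroup $F$ of finite index in $G$. The group $\hS$ acts on the finite graph $F\backslash\gs$. Let $\hS'$ be the kernel of this action. It has finite index in $\hS$ and contains $F$. At each outer vertex of $F\backslash\gs$ choose one incident edge, and let $E$ be the set of edges of $\gs$ lying over the chosen edges. This set is $\hS'$-invariant. An outer vertex of $\gs$ has trivial stabilizer in $F$, so the edges at this vertex map bijectively onto the edges at its image. Hence $E$ contains exactly one edge at each outer vertex of $\gs$.

Every edge of $\gs$ joins a central vertex to an outer one. So each component of the graph formed by $E$ and the central vertices contains exactly one central vertex. Collapsing $E$ therefore gives a tree $Y$, whose vertices correspond to the central vertices of $\gs$ and whose edges correspond to the edges of $\gs$ not in $E$. These correspondences are $\hS'$-equivariant, and $\hS'$ acts on $Y$ without inversions.

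Put $\Lambda=S_s\cap(\hS')^s$. This subgroup has finite index in $S_s$ and contains $F^s$, so it acts admissibly on the contractible complex $Y^s$. A $p$-cell of $Y^s$ corresponds to a tuple $(c_1,\dots,c_s)$ consisting of $p$ edges and $s-p$ central vertices of $\gs$. Its stabilizer in $\Lambda$ has finite index in the stabilizer of this tuple in $S_s$. The latter is the fibre product over $S$ of the groups $\hS_{c_1},\dots,\hS_{c_s}$.

After conjugating by an element of $G^s$, we may assume that each $c_r$ is $v$ or one of the $e_i$. By Lemma~\ref{l:stab}(i), the edges do not change the fibre product. By Lemma~\ref{l:stab}(iii), it is isomorphic to $A_{|I|+s-p}(B)\times\Phi$. By \eqref{e:ind} and (D2), the stabilizer of every $p$-cell of $Y^s$ therefore lies in $\cd_{n-2+s-p}$. So $\Lambda\in\cd_{n-2+s}$ by (D3), and $S_s\in\cd_{n-2+s}$ by (D2).
\end{proof}

Now let $\gG$ and $d$ be as in the theorems. The group $\gG$ contains $A_0(G)$ or $A_1(G)$ with index $\nu$. By Proposition~\ref{p:main} and (D2), we have $\gG\in\cd_d$. By Lemma~\ref{l:euler}, $\chi(\gG)=(-1)^d\beta$. By Lemma~\ref{l:finite} and Serre's theorem \cite[VIII.3.1]{Brown}, every torsion-free subgroup of finite index in $\gG$ is of type $FP$ and has cohomological dimension at most $d$.

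Theorem~\ref{t:nonres} follows from Lemma~\ref{l:vanish}(i) and this bound on the dimension.

The $\ell^2$-Betti numbers of $\gG$ vanish below degree $d$ by Lemma~\ref{l:vanish}(ii), and above degree $d$ by the same bound. The remaining one is $(-1)^d\chi(\gG)=\beta$. For $W_n$ we have $a=1$, $\nu=n!$ and $\chi(W_n)=1-n/2$. This proves Theorem~\ref{t:l2}.

Let $\gG'\le\gG$ be torsion-free of finite index. By Theorem~\ref{t:nonres}, both $H^*(\gG';\zz\gG')$ and $H^*(\gG';\zz\gG'\otimes\zz/p)$ are concentrated in degree $d$, for every prime $p$. The exact sequence for multiplication by $p$ shows that $H^d(\gG';\zz\gG')$ has no $p$-torsion. So $\gG'$ is a duality group of dimension $d$. Since $H^*(\gG;\zz\gG)\cong H^*(\gG';\zz\gG')$ by Shapiro's lemma, this proves Theorem~\ref{t:ring}.

Finally, Lemma~\ref{l:vanish}(iii) and (R4), with $\alpha=d-1$, give \eqref{e:growth} for $j<d$. If $\gG_r$ is torsion-free, then $\zz$ has a projective resolution of length $d$ over $\zz\gG_r$. So $H_j(\gG_r;\zz)$ is zero for $j>d$, and $H_d(\gG_r;\zz)$ is a subgroup of a free abelian group. Moreover,
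\[
\sum_{j=0}^d(-1)^j\dim_\ff H_j(\gG_r;\ff)=[\gG:\gG_r]\,(-1)^d\beta .
\]
Dividing by the index and letting $r\to\infty$ proves Theorem~\ref{t:growth}. \qed

\begin{remark}
The absence of infinite cyclic free factors is used in Proposition~\ref{p:nerve}, where it ensures that every quotient graph has a leaf. It cannot simply be dropped. Lyman \cite{Lyman} shows that $\Out(G_1*G_2*\zz)$ has virtual cohomological dimension $2$ and infinitely many ends. This group is therefore not a virtual duality group.
\end{remark}

\end{document}
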